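\documentclass[a4paper,UKenglish]{lipics-v2016}
\usepackage{microtype}

\title{Boundary Labeling on Four Sides in Near-Quadratic Time and on Three Sides in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Boundary Labeling on Three and Four Sides}
\authorrunning{}
\Copyright{}

\newcommand{\tO}{\tilde{O}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\back}[2]{\lfloor #1\rfloor_{#2}}

\begin{document}

\maketitle

\begin{abstract}
An instance of 1-bend boundary labeling consists of $n$ points (sites) in a rectangle $R$ and $n$ points (ports) on its boundary. The task is to match the sites to the ports by pairwise disjoint axis-aligned paths (leaders) with one bend each. When ports occupy adjacent sides of $R$, such a labeling need not exist. The fastest known algorithms that decide its existence take $O(n^3\log n)$ time for ports on three sides and $O(n^5)$ time for ports on four sides (Bose, Mehrabi and Mondal, 2020).

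In this paper, we solve the 3-sided problem in $n\log^{O(1)}n$ time and the 4-sided problem in $n^2\log^{O(1)}n$ time. Both algorithms are deterministic and construct a labeling whenever there is one. They rest on a structural result: every solvable instance can be cut into a constant number of rectangles whose solvability follows from counting sites and ports, once each corner of $R$ has been preprocessed by a single sweep. We find such a decomposition by searching in Monge matrices.
\end{abstract}

\section{Introduction}
When a diagram is too crowded to hold its own labels, the labels are commonly placed around it and tied to their features by \emph{leaders}. Bekos et al.~\cite{BKSW} formalized this practice as boundary labeling. In the \emph{1-bend $k$-sided boundary labeling} problem, we are given $n$ \emph{sites} in the interior of an axis-aligned rectangle $R$ and $n$ \emph{ports} on $k$ of its sides. A leader leaves its site parallel to the side that contains its port, bends once, and meets that side orthogonally. Such leaders are known as \emph{$po$-leaders}. A \emph{solution} is a set of $n$ pairwise disjoint leaders that match the sites to the ports.

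If the ports lie on one side, or on two opposite sides, then a solution always exists. As soon as two adjacent sides are used, there may be none. Deciding whether there is one is thus the first problem that any exact or approximate optimization algorithm for these models has to solve.

\subparagraph{Related Work:} For one side, a solution of minimum total leader length can be found in $O(n\log n)$ time~\cite{BHKN}, and for two opposite sides in $O(n^2)$ time~\cite{BKSW}. Kindermann et al.~\cite{KNRSSW} initiated the study of adjacent sides. They proved that a solvable instance has a solution in which four monotone curves separate the leaders of the four sides. From this they derived algorithms that find a solution in $O(n^2)$, $O(n^4)$ and $O(n^9)$ time for two adjacent, three and four sides, respectively.

Bose et al.~\cite{BCKMM} reduced the problem to finding a maximum-weight independent set in an outerstring graph~\cite{KMPV}. This takes $O(n^6)$ time for any number of sides, and also minimizes the total leader length. For two adjacent sides they minimized the length in $O(n^3\log n)$ time, and they asked whether feasibility can be checked in near-linear time. Bose, Mehrabi and Mondal~\cite{BMM} later found solutions in $O(n^3\log n)$ time for three sides and in $O(n^5)$ time for four sides. They named the improvement of these bounds as the main direction for further work, and to our knowledge no improvement has appeared. We refer to~\cite{BNN} for a survey, and to~\cite{orbit,DNTW} for more recent models.

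\subparagraph{Our Contributions:} We write $\tO(\cdot)$ to hide polylogarithmic factors.
\begin{enumerate}
\item[-] We solve the 1-bend 3-sided problem in $\tO(n)$ time (Theorem~\ref{thm:three}). This is optimal up to the hidden factors, and improves the $O(n^3\log n)$ bound of~\cite{BMM}. The near-linear running time that Bose et al.~\cite{BCKMM} asked for on two sides is therefore attainable even on three.
\item[-] We solve the 1-bend 4-sided problem in $\tO(n^2)$ time (Theorem~\ref{thm:four}). This improves the successive bounds $O(n^9)$, $O(n^6)$ and $O(n^5)$ of~\cite{KNRSSW,BCKMM,BMM}. Up to the hidden factors, it equals the time that Kindermann et al.\ need for two sides.
\end{enumerate}
Our algorithms find a solution or report that none exists. They do not minimize the total leader length.

We use the separation theorem of Kindermann et al. Comparing the numbers of sites and ports in a rectangle at a corner of $R$ also goes back to their work, and nested balanced rectangles appear in~\cite{BCKMM,BMM}. Those papers assemble such pieces by dynamic programming. We instead summarize each corner by $O(n)$ numbers, and classify the ways in which the four corners can fit together. Each way is then tested by a batch of range queries.

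\section{Technical Background}
\label{sec:tb}
As in~\cite{BMM}, we assume general position: no axis-aligned line through the interior of $R$ contains two of the given points. We call the segment of a leader incident to the site its \emph{arm}, and the other segment its \emph{stem}. A \emph{top leader} ends on the top side of $R$, and its site is a \emph{top site}. It is \emph{rightward} if its port lies to the right of its site. The \emph{deepest} top leader is the one with the longest stem. We use similar terms for the other sides and directions.

Definitions and lemmas are stated in one orientation, and used in all eight. To \emph{mirror} means to exchange top and bottom. To \emph{transpose} means to exchange top with right, and bottom with left.

We draw a vertical line between every two consecutive $x$-coordinates of sites, top ports and bottom ports. Together with the vertical sides of $R$, these lines are numbered $0,\ldots,W$ from left to right. Horizontal lines $0,\ldots,H$ are defined likewise. From now on, coordinates refer to this grid. Each \emph{column} (the strip between two consecutive vertical lines) contains exactly one site, top port or bottom port, and similarly for \emph{rows}. We think of a grid line as a very thin empty strip, so that rectangles of width or height zero are allowed.

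A \emph{top slab} is a rectangle $S=[x,x']\times[y,H]$. Its \emph{floor} is $y$, its \emph{lateral sides} are its vertical sides, and its \emph{excess} $\ex(S)$ is the number of its sites minus the number of its top ports. The \emph{quadrant} of a grid point is $Q(x,y)=[x,W]\times[y,H]$. Its excess $e(x,y)$ is the number of its sites minus the number of its top and right ports. These notions refer to the corner $\NE$ of $R$. For the other corners we write $Q_\SE,e_\SE$, and so on. The four excesses at a grid point sum to zero.

\subsection{Reachable and Closed Points}
A grid point is \emph{reachable} if one can get to it from $(W,H)$ by jumps to the left and downward, each of which ends at a point with $e\ge 0$. A jump may have any length, and may pass over points of negative excess. Let $\rho(y)$ be the largest $x$, and $\sigma(x)$ the largest $y$, such that $(x,y)$ is reachable ($-\infty$ if there is none). A point with $e(x,y)\ge0$ is reachable if and only if $x\le\rho(y)$, and also if and only if $y\le\sigma(x)$.

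\begin{lemma}\label{lem:sweep}
All values of $\rho$ and $\sigma$ can be computed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
We sweep $y$ from $H$ to $0$. A vertical line is \emph{active} once a reachable point has been found on it; initially only $W$ is active. Then $\rho(y)$ is the largest active $x$ with $e(x,y)\ge0$. Every inactive $x<\rho(y)$ with $e(x,y)\ge 0$ now becomes active and has $\sigma(x)=y$. Passing a row adds $\pm1$ to a prefix of the sequence $e(\cdot,y)$, or leaves it unchanged. A segment tree that stores separate maxima for active and inactive lines supports each update, search and activation in $O(\log n)$ time.
\end{proof}

Now fix a solution. A grid point $z=(z_x,z_y)$ is \emph{closed} if all top and right ports of $Q(z)$ have their sites in $Q(z)$. Let $\back{x}{T}$ be the largest line $x'\le x$ that is not crossed by a rightward top leader. Define $\back{x}{B}$ in the same way for rightward bottom leaders. All top ports to the right of $\back{x}{T}$ have their sites to the right of it. We also have the following property.
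\begin{enumerate}
\item[]\textbf{Run Property:} If every rightward top leader that crosses $x$ has its site above $y$, then every top port between $\back{x}{T}$ and $x$ has its site above $y$.
\end{enumerate}
Indeed, the arm of some rightward top leader passes beneath such a port, and the stem of the port must end above this arm. The property follows by induction from right to left.

\begin{lemma}\label{lem:closed}
Assume that the top ports to the right of $z$ have their sites above $z$, and the right ports above $z$ have their sites to the right of $z$. Let $c\ne z$ be a closed point in $Q(z)$. Then $c_x>z_x$ and $(\back{c_x-1}{T},c_y)$ is closed, or the transposed statement holds. Consequently, every closed point is reachable by jumps of these two kinds.
\end{lemma}
\begin{proof}
Say that $c$ is \emph{stuck horizontally} if $c_x=z_x$, or if the column just left of $c$ contains a top port whose site is below $c$. Define \emph{stuck vertically} by transposition. If $c$ is not stuck horizontally, then the Run Property shows that $(\back{c_x-1}{T},c_y)$ is closed. So it suffices to show that $c$ is not stuck in both directions. If $c_x=z_x$, then $c_y>z_y$, and by our assumption $c$ is not stuck vertically. The case $c_y=z_y$ is symmetric. Otherwise, being stuck in both directions would give two ports whose stems cross.

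A closed point $z$ satisfies the assumption, and these jumps never leave $Q(z)$. Starting from $(W,H)$, we therefore arrive at $z$ through closed points, all of which have $e\ge0$.
\end{proof}

\subsection{Partitioned Solutions}
A solution is \emph{partitioned} if there are a point $o\in R$ and four $xy$-monotone curves from $o$ to the corners of $R$, such that the sites connected to each side lie in the region between that side and the two curves that end at its corners.

\begin{lemma}[Kindermann et al.~\cite{KNRSSW}; see also {\cite[Lemma 2.1]{BMM}}]\label{lem:part}
Every solvable instance of the 1-bend boundary labeling problem with ports on up to four sides has a partitioned solution.
\end{lemma}

We need two properties of a partitioned solution.
\begin{enumerate}
\item[(P1)] All left sites lie to the left of all right sites, and all bottom sites lie below all top sites.
\item[(P2)] If a top leader joins a site $s$ to a port $p$, then no right site lies above $s$ and to the left of $p$.
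\end{enumerate}
The first is immediate. For the second, the curve to the corner $\NE$ excludes a right site above and to the left of $s$. Any other offending site would lie above the arm of a rightward leader, and its own leader could not reach the right side without a crossing.

Let $x_R$ be the line just left of the site of the deepest right leader. Of the two lines next to the port of that leader, let $u_R$ be the one farther from its site. No right leader crosses $u_R$, because its arm would meet the deepest stem. Define $x_L,y_T,y_B$ and $u_L,u_T,u_B$ symmetrically.

\begin{lemma}\label{lem:deep}
The following hold in a partitioned solution that has a right leader.
\begin{enumerate}
\item[(a)] The point $(\back{x_R}{T},u_R)$ is closed, and $(\back{x_R}{B},u_R)$ is $\SE$-closed.
\item[(b)] Let $\xi$ and $X\ge\xi+2$ be consecutive among the lines not crossed by rightward top leaders. Then the column just left of $X$ contains a top port. If $w$ is the line just below its site, then the slab $[\xi,X]\times[w,H]$ contains the sites of all its ports, and no right site.
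\end{enumerate}
\end{lemma}
\begin{proof}
(a) The top stems to the right of $x_R$ end above the deepest right stem, and hence above $u_R$. Now apply the Run Property. The right ports above $u_R$ have their sites above $u_R$ and to the right of $x_R$. The second claim is the mirror image.

(b) Some rightward top leader crosses $X-1$ but not $X$, so its port lies in that column. By the Run Property, the ports of the slab have their sites in $Q(\xi,w)$. None of these sites lies to the right of $X$, as its arm would cross the stem in that column. The last claim is (P2).
\end{proof}

\subsection{Plans}
A \emph{ray} is an initial piece of an arm. A \emph{plan} is a subdivision of $R$ into \emph{tiles}, such that each port belongs to one tile, together with the numbers of rays that the tiles send to each other. There are three kinds of tiles.
\begin{enumerate}
\item[-] A \emph{quadrant} of a reachable point, for any of the four corners. It sends $i\ge0$ rays through one of its two inner sides and $j\ge0$ through the other, where $i+j$ is its excess.
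\item[-] A \emph{slab}. Each of its lateral sides either sends or receives rays. The number sent minus the number received is its excess.
\item[-] A \emph{chute}, which is a rectangle that owns no ports. It sends one ray from each of its sites, all through the same side.
\end{enumerate}
We require that a side that sends rays is contained in a lateral side of a slab, which receives them. Plans of subregions of $R$ may also send and receive rays through the boundary of the subregion.

\begin{lemma}\label{lem:plan}
A plan of $R$ with $O(1)$ tiles can be turned into a solution in $\tO(n)$ time.
\end{lemma}
\begin{proof}
We first refine the quadrants into slabs and chutes. Assume that $Q(c')$ must send $i'$ rays to the left and $j'$ rays down, and that $c'$ is reached from $c$ by a jump to the left, say. Such a point $c$ can be read off from $\rho$ and $\sigma$. The top slab $S=Q(c')\setminus Q(c)$ has excess $i'+j'-e(c)$. If $j'\le e(c)$, then we let $Q(c)$ send $j'$ rays down and the rest into $S$. Otherwise $Q(c)$ sends all its rays down, and we cut off the $j'-e(c)$ lowest sites of $S$ as a chute that also sends downward. In both cases the remaining slab sends $i'$ rays to the left. We continue with $Q(c)$.

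Consider now a top slab. The numbers on its lateral sides determine the net number of rays that cross each of its vertical lines to the right. From left to right, this number grows by one at a site and drops by one at a port. We cut the slab wherever it is zero, so that in each piece all rays travel in one direction. In the spirit of Benkert et al.~\cite{BHKN}, we sweep the piece in this direction, start a ray at each site, and connect each port to the highest pending ray. The stem of that port then crosses nothing. This works for any heights of the incoming rays.

A ray never changes direction, so we can process the $O(n)$ pieces in the order in which rays traverse them. We list their sites by range reporting and keep the pending rays in meldable heaps.
\end{proof}

Once the rays that leave a part of a plan have been drawn, their positions are known. We may then hand each of them to whichever slab it enters, possibly after passing it through a chute of the same direction. We will use this freedom twice.

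\subsection{States, Tracks and Turns}
A \emph{state} is a grid point $z=(\hat x,y)$ with four integers $t,b,r,l$, called \emph{flows}, such that
\begin{equation}\label{eq:state}
t+r=e(z),\qquad b-r=e_\SE(z),\qquad l-t=e_\NW(z),\qquad -b-l=e_\SW(z).
\end{equation}
Any one flow determines the others. The flows $t$ and $b$ stand for the net numbers of top and bottom leaders that cross the line $\hat x$ to the left. The flows $r$ and $l$ stand for the net numbers of right and left leaders that cross the line $y$ downward.

The \emph{horizontal track} of the state consists of the states on the line $y$ with the same $r$ (and hence the same $l$). We denote their other flows by $t(x)$ and $b(x)$. The \emph{vertical track} consists of the states on the line $\hat x$ with the same $t$, and has flows $r(y')$ and $l(y')$. We write $t(x,y')$ for the top flow obtained by following the vertical track to $y'$ and then the horizontal track to $x$. The right flow $r(x,y')$ is obtained by moving horizontally first. Thus
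\begin{equation}\label{eq:two}
t(x,y')=t+e(x,y')-e(\hat x,y'),\qquad r(x,y')=r+e(x,y')-e(x,y).
\end{equation}
Each of these differences is, up to sign, the excess of a slab. Hence $t(x,y')$ changes by at most one when an argument changes by one. It is nondecreasing in $y'$ if $x\ge \hat x$, and nonincreasing if $x\le\hat x$. The transposed statements hold for $r(x,y')$. In the plans below, the numbers of rays are given by flows. The tiles are then balanced by~\eqref{eq:state} and~\eqref{eq:two}, and what has to be checked is the direction of the rays.

A \emph{turn} of the vertical track, with \emph{wall} $w$, is a reachable point $(X,Y)$ such that
\[
X\ge\hat x,\qquad Y\le w,\qquad r(Y)\ge0,\qquad t(X,w)\ge0 .
\]
It remains a turn when $w$ increases.

\begin{lemma}\label{lem:turn}
Given such a turn, $Q(\hat x,Y)$ has a plan that sends $r(Y)$ rays down. For some $w'\in[Y,w]$, the plan contains the top slab $[\hat x,X]\times[w',H]$, and the net number of rays that this slab sends through its left side is $t$. No other rays enter or leave.
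\end{lemma}
\begin{proof}
Let $w'\ge Y$ be minimal with $t(X,w')\ge0$. If $w'=Y$, then $Q(X,Y)$ sends $r(Y)$ rays down and $t(X,Y)$ rays into the slab. Otherwise $t(X,w')=0$, and both $Q(X,Y)$ and the chute $[\hat x,X]\times[Y,w']$ send all their rays down.
\end{proof}

\subparagraph{Data-structures:} After $O(n\log n)$ preprocessing, range counting gives any excess in $O(\log n)$ time~\cite{Berg}. We answer all further queries in batches.

\begin{lemma}\label{lem:batch}
Let $I$ and $J$ be sets with $N$ elements in total, each having $O(1)$ numerical attributes. Call $i\in I$ and $j\in J$ partners if they satisfy $O(1)$ given comparisons between an attribute of $i$ and an attribute of $j$, and one inequality $\pm e(x_i,y_j)\ge v_i+v_j$, where $x_i,v_i,y_j,v_j$ are attributes. In $\tO(N)$ time, we can find for every element a partner (if any) that maximizes a given attribute.
\end{lemma}
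\begin{proof}
Range trees~\cite{Berg} split the pairs that satisfy the comparisons into products $I'\times J'$ with $\sum(|I'|+|J'|)=\tO(N)$. For $x\le x'$ and $y\le y'$, the value $e(x,y)-e(x',y)-e(x,y')+e(x',y')$ counts the sites in a rectangle, and is thus nonnegative. After sorting $I'$ and $J'$, the matrix $\pm e(x_i,y_j)-v_i-v_j$ is therefore Monge or inverse Monge. Its row and column maxima can be found from $O(|I'|+|J'|)$ entries~\cite{SMAWK}. This decides which elements have partners. To maximize an attribute, we add one more comparison and run all binary searches simultaneously.
\end{proof}

\begin{lemma}\label{lem:findturn}
Consider $N$ queries, each consisting of a vertical track on a line $\hat x$, a wall $w$, and bounds $X_0\ge\hat x$ and $Y_0$. In $\tO(N)$ time we can find for each query a turn $(X,Y)$ with $X\ge X_0$ and $Y\ge Y_0$, if one exists. In the same time we can minimize $w$ or maximize $Y$.
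\end{lemma}
\begin{proof}
Among the lines $Y\in[Y_0,w]$ with $r(Y)\ge0$, take one that maximizes $X^*=\rho(Y)$. If the desired turn exists, then $t(X,w)\ge0$ for some $X\in[X_0,X^*]$. Conversely, take any such $X$. If $e(X,Y)\ge0$, then $(X,Y)$ is a turn. Otherwise the slab $[X,X^*]\times[Y,H]$ has negative excess, and so does its part above $w$. Then $t(X^*,w)>t(X,w)$, and $(X^*,Y)$ is a turn. Both searches are instances of Lemma~\ref{lem:batch}. The last claim follows by binary search.
\end{proof}

\section{Computing 1-Bend 3-Sided Boundary Labelings}
\label{sec:three}
In this section we show how to serve everything to the right of a vertical line, while asking for little help from the other side.

A \emph{right closure} with \emph{top end} $\alpha$ and \emph{bottom end} $\beta\ge\alpha$ is a plan of $[\beta,W]\times[0,H]$ with the following properties. Its tiles may send rays to the left through the line $\beta$. At most one tile receives rays through this line, and it is a top slab. If this slab has floor $w$ and \emph{demands} $d>0$ rays, then $\ex([\alpha,\beta]\times[w,H])\ge d$. The mirror image, in which $\beta\le\alpha$, is also called a right closure. We always list the top end first. \emph{Left closures} are defined symmetrically.

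\begin{lemma}\label{lem:glue}
Given a left closure with ends $(\alpha',\beta')$ and a right closure with ends $(\alpha,\beta)$, each with $O(1)$ tiles, where $\alpha'\le\alpha$ and $\beta'\le\beta$, we can construct a solution in $\tO(n)$ time.
\end{lemma}
\begin{proof}
The closures leave uncovered the strip $M$ between the lines $\min(\alpha',\beta')$ and $\max(\alpha,\beta)$. Draw the rays that they send into $M$. These rays and the sites of $M$ are exactly as many as the ports of $M$ and the demanded rays. Choose a line $\hat y$ such that the rays and sites above it are as many as the top ports of $M$ and the rays demanded by top slabs. This line cuts $M$ into a top slab and a bottom slab.

Assume that the right closure has a demanding top slab with floor $w$. If $w\le\hat y$, then the top slab of $M$ sends it the demanded rays. If $w>\hat y$, then we prolong the demanding slab to the line $\alpha$, after which it no longer needs rays from the left. We make $[\alpha,\beta]\times[\hat y,w]$ a chute that sends to the left, and let the top slab of $M$ end at $\alpha$. Other demanding slabs are treated symmetrically. Since $\alpha'\le\alpha$ and $\beta'\le\beta$, the tiles do not overlap, and Lemma~\ref{lem:plan} applies.
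\end{proof}

\begin{lemma}\label{lem:closures}
In $\tO(n)$ time we can list $O(n)$ right closures with the following property. For every partitioned solution that has a right leader, some listed closure has ends $\alpha\ge\back{x_R}{T}$ and $\beta\ge\back{x_R}{B}$.
\end{lemma}
\begin{proof}
We list the following closures whenever they are defined, and do the same in the mirrored instance. Lemmas~\ref{lem:batch} and~\ref{lem:findturn} give the running time.
\begin{enumerate}
\item[-] \emph{One closure for each horizontal line $Y$.} Let $\beta\le\rho(Y)$ be maximal such that $(\beta,Y)$ is $\SE$-reachable. Let $\alpha\le\beta$ be maximal with $e(\alpha,Y)\ge0$. The tiles are the quadrants $Q_\SE(\beta,Y)$ and $Q(\rho(Y),Y)$, which send all their rays to the left, and the top slab $[\beta,\rho(Y)]\times[Y,H]$.
\item[-] \emph{One closure for each vertical line $\beta$.} Take the vertical track on $\beta$ with $b=0$, and the lowest $\SE$-reachable point $(\beta,Y_0)$. Find a turn $(X,Y)$ with $Y\ge Y_0$ and minimal wall $w$. Let $\alpha\le\beta$ be maximal with $t(\alpha,w)\ge0$. The tiles are those of Lemma~\ref{lem:turn}, the quadrant $Q_\SE(\beta,Y_0)$, which sends all its rays up, and the right slab $[\beta,W]\times[Y_0,Y]$.
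\end{enumerate}

Consider a partitioned solution, and put $\xi=\back{x_R}{T}$ and $\beta=\back{x_R}{B}$. After mirroring, we may assume that $\xi\le\beta$. By Lemmas~\ref{lem:closed} and~\ref{lem:deep}(a), the point $(\xi,u_R)$ is reachable and $(\beta,u_R)$ is $\SE$-reachable. If $\xi=\beta$, then the closure of the horizontal line $u_R$ is as required.

Otherwise the jumps of Lemma~\ref{lem:closed} that lead to $(\xi,u_R)$ include one from a closed point $(X,Y)$ to the closed point $(\xi,Y)$, where $X>x_R\ge\beta$ and $Y\ge u_R$. We consider two cases.

\textbf{Case 1 ($e_\SE(\beta,Y)\ge0$):} Then $(\beta,Y)$ is $\SE$-reachable, and the closure of the horizontal line $Y$ is as required.

\textbf{Case 2 ($e_\SE(\beta,Y)<0$):} On the vertical track on $\beta$ with $b=0$, we have $r(Y)=-e_\SE(\beta,Y)>0$. Let $S=[\xi,X]\times[w,H]$ be the slab of Lemma~\ref{lem:deep}(b). Since $(\xi,Y)$ is closed, $w\ge Y$. By~\eqref{eq:state} and~\eqref{eq:two},
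\[
t(X,w)=e_\SE(\beta,w)+e(X,w).
\]
This is the excess of the region $Q_\SE(\beta,w)\cup Q(X,w)$. Its top and bottom ports have their sites in the region, because $(X,Y)$ is closed and $(\beta,u_R)$ is $\SE$-closed. So do the right ports, whose sites lie to the right of $\beta$ and outside $S$. Hence $t(X,w)\ge0$, and $(X,Y)$ is a turn. Moreover, $t(\xi,w)=t(X,w)+\ex(S)\ge0$, and lowering the wall does not decrease this value. Thus the closure of the vertical line $\beta$ has $\alpha\ge\xi$.
\end{proof}

\begin{theorem}\label{thm:three}
Given a 1-bend 3-sided boundary labeling problem with $n$ sites, one can find a solution, or decide that there is none, in $\tO(n)$ time.
\end{theorem}
\begin{proof}
Assume that the left side has no ports. Then the empty plan is a left closure with ends $(0,0)$, and by Lemma~\ref{lem:glue} any right closure yields a solution. If the right side has no ports either, then we use the empty right closure. Otherwise, by Lemmas~\ref{lem:part} and~\ref{lem:closures}, the list of right closures is nonempty whenever the instance is solvable.
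\end{proof}

\section{The Structure of 4-Sided Solutions}
\label{sec:structure}
We now assume that every side has a port. Closures are no longer enough, because the leaders of one side may pass around the deepest leader of the next. We describe the missing configurations by caps.

Consider a state at $z=(\hat x,y)$. An \emph{anchor} is a reachable point $(X,Y)$ with $X\ge\hat x$, $Y\le y$ and $t(X)=0$. Rotating this definition clockwise gives a \emph{base}, i.e., an $\SE$-reachable point $(\beta,y')$ with $\beta\le\hat x$, $y'\le y$ and $r(y')=0$. For a base, $b(\beta)$ equals $e_\SE(\beta,y')$ plus the number of sites in $[\beta,\hat x]\times[y',y]$, so $b(\beta)\ge0$. Likewise, an anchor has $r(Y)\ge0$.

We will use two symmetric versions of a turn, both for the horizontal track.
\begin{enumerate}
\item[-] An \emph{$\NE$-turn} with wall $w$ is a reachable point $(\alpha,Y)$ with $Y\ge y$, $\alpha\le w$, $t(\alpha)\ge0$ and $r(w,Y)\ge0$.
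\item[-] An \emph{$\SE$-turn} with wall $w$ is an $\SE$-reachable point $(\beta,y')$ with $y'\le y$, $\beta\le w$, $b(\beta)\ge0$ and $r(w,y')\le0$.
\end{enumerate}
In particular, a base is an $\SE$-turn for every wall $w\ge\hat x$.

A \emph{right cap} with ends $(\alpha,\beta)$ is a state with a base $(\beta,y')$ that satisfies one of the following conditions.

\textbf{Type 1:} There is an anchor $(\alpha,Y)$ with $Y\ge y'$.

\textbf{Type 2:} There is a reachable point $(\alpha,Y)$ with $\alpha\le\hat x$, $Y\ge y$ and $r(Y)=0$.

\textbf{Type 3:} The point $z$ is reachable, $t\ge0$, $r\ge0$ and $\alpha=\hat x$.

\textbf{Type 4:} We have $t<0$ and $\alpha\le\hat x$. The vertical track has a turn $(X,Y)$ with $Y\ge y'$ and a wall $w$ such that $t(\alpha,w)\ge0$.

\textbf{Type 5:} We have $r<0$. There is an $\NE$-turn $(\alpha,Y)$ with a wall $w$ such that $r(w,\eta)\ge0$ for some $\eta\in[y',y]$.

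Mirror images of these configurations are also right caps; again we list the top end first. A \emph{left cap} is a cap of Type~1, as written above, rotated by $180^\circ$. A cap \emph{lies on} the horizontal track of its state. We will need the following fact twice.
\begin{enumerate}
\item[($*$)] If $t\ge0$ and some reachable point $(X,Y)\in Q(z)$ has $r(Y)\ge0$, then the condition of Type~2 or~3 holds with $\alpha=\hat x$.
\end{enumerate}
Indeed, $e(\hat x,Y')=t+r(Y')$, so $(\hat x,Y')$ is reachable for every $Y'\le Y$ with $r(Y')\ge0$. Either $r\ge0$, or $r(Y')=0$ for some $Y'\in[y,Y]$.

Fix a partitioned solution. By (P1), $K=[x_L,x_R]\times[y_B,y_T]$ is a (possibly degenerate) rectangle that contains no site. For $z\in K$, the sites of $Q(z)$ are exactly the top sites to the right of $z$ and the right sites above $z$. Hence the net numbers of leaders that cross the two lines through $z$ satisfy~\eqref{eq:state}. We call this the \emph{state of the solution} at $z$.

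\begin{lemma}\label{lem:base}
If $y\in[y_B,y_T]$ and $u_R\le y$, then $(\back{x_R}{B},u_R)$ is a base for the state of the solution at $(x_R,y)$.
\end{lemma}
\begin{proof}
The point is $\SE$-reachable by Lemmas~\ref{lem:closed} and~\ref{lem:deep}(a). The slab $[x_R,W]\times[u_R,y]$ contains all right sites between its lateral sides. It contains no top or left site, and by (P2) no bottom site. Hence $r(u_R)$ is the net number of right leaders that cross $u_R$, which is zero.
\end{proof}

\begin{lemma}\label{lem:corner}
Consider the state of the solution at $z=(\hat x,y)\in K$. Let $\xi_0\le\hat x$ be crossed by no top leader, and let $y'\le y$ be crossed by no right leader. Then the condition of one of the Types 1--5 holds with $\alpha\ge\xi_0$.
\end{lemma}
\begin{proof}
The statement is invariant under transposition, which exchanges $\xi_0$ with $y'$, Type~1 with Type~2, and Type~4 with Type~5. If $z$ is closed, then we have Type~3. Otherwise we follow the jumps of Lemma~\ref{lem:closed} from $(W,H)$ until we leave $Q(z)$. We may assume that the last jump is horizontal. It joins closed points $(X,Y)$ and $(\xi,Y)$, where $\xi_0\le\xi<\hat x<X$ and $Y\ge y$.

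Let $S=[\xi,X]\times[w,H]$ be the slab of Lemma~\ref{lem:deep}(b), and note that $w\ge Y$. All sites of $S$ to the right of $\hat x$ are top sites. Therefore $t(X,w)$ is at least the net number of top leaders that cross $X$ to the left. No top leader crosses $X$ to the right, and so
\begin{equation}\label{eq:block}
t(X,w)\ge0\qquad\text{and}\qquad t(\xi,w)=t(X,w)+\ex(S)\ge0.
\end{equation}

\textbf{Case 1 ($r(Y)\ge0$):} If $t<0$, then~\eqref{eq:block} gives Type~4 with $\alpha=\xi$. If $t\ge0$, then we use ($*$).

\textbf{Case 2 ($r(Y)<0\le r$):} Choose $Y'\in[y,Y]$ with $r(Y')=0$. The right slab $[\hat x,W]\times[Y',Y]$ has positive excess, so $e(\xi,Y')>e(\xi,Y)$. Thus $(\xi,Y')$ is reachable, and we have Type~2.

\textbf{Case 3 ($r(Y)<0$ and $r<0$):} Some upward right leader crosses $y$. Let $\eta<y<Y'$ be the nearest lines that no upward right leader crosses. Then $\eta\ge y'$ and $Y'\le Y$. The transpose of~\eqref{eq:block} gives a line $w^*\ge\hat x$ with $r(w^*,Y')\ge0$ and $r(w^*,\eta)\ge0$. The point $(\xi,Y')$ is closed, since $(\xi,Y)$ is closed and all right sites lie to the right of $\hat x$. Finally, all top sites lie above $y$, so $t(\xi)$ is at least the net number of top leaders that cross $\xi$ to the left. Hence $t(\xi)\ge0$, and $(\xi,Y')$ is an $\NE$-turn with wall $w^*$. This is Type~5.
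\end{proof}

\begin{lemma}[Structure]\label{lem:structure}
If a 4-sided instance is solvable, then one of the following holds in one of its eight orientations.
\begin{enumerate}
\item[(A)] A left closure and a right closure listed by Lemma~\ref{lem:closures} satisfy the condition of Lemma~\ref{lem:glue}.
\item[(B)] Some horizontal track carries a left cap with ends $(\alpha',\beta')$, a right cap with ends $(\alpha,\beta)$, and a position $\xi$ with $t(\xi)=0$, such that $\alpha'\le\xi\le\alpha$ and $\beta'\le\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a partitioned solution. We say that the top side is \emph{central} if $x_L\le u_T\le x_R$. It \emph{leans} toward the right side if $u_T>x_R$, and toward the left side if $u_T<x_L$. We use the same terms for the other sides. Two sides cannot lean toward each other, since their deepest stems would cross.

\textbf{Case 1 (two opposite sides are central):} Let these be the top and bottom sides. Then $\back{x_R}{T}\ge u_T$ and $\back{x_R}{B}\ge u_B$. Lemma~\ref{lem:closures}, applied on the right and on the left, gives closures with $\alpha'\le u_T\le\alpha$ and $\beta'\le u_B\le\beta$. This is (A).

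\textbf{Case 2 (one side is central, and the opposite side is not):} We may assume that the top side is central and $u_B<x_L$. The deepest left stem then passes above the deepest bottom stem, so $u_L\ge y_B$. We use the track of the solution on the line $y=y_B$, and $\xi=u_T$. Clearly $t(\xi)=0$.

Apply two rotated versions of Lemma~\ref{lem:base} at $(x_L,y_B)$. They give an $\NW$-reachable point $(\alpha',u_L)$ with $\alpha'\le u_T$, and an $\SW$-reachable point $(u_B,Y)$ with $Y\le u_L$. Together these form a left cap with ends $(\alpha',u_B)$.

If $u_R\le y$, then Lemma~\ref{lem:base} gives a base at $(x_R,y)$ with $\beta\ge u_B$. Lemma~\ref{lem:corner}, with $\xi_0=u_T$ and $y'=u_R$, completes it to a right cap with $\alpha\ge u_T$. If $u_R>y$, then we use the mirror image of this argument, with $\xi_0=u_B$. In both cases we obtain (B).

\textbf{Case 3 (no side is central):} Then every side leans toward its clockwise neighbor, after a reflection if necessary. We forget the solution and retain only the following data, which we call a \emph{pinwheel}.
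\begin{enumerate}
\item[-] A rectangle $K=[x_L,x_R]\times[y_B,y_T]$ without sites, and a state at each of its grid points, such that states on a common line lie on a common track.
\item[-] An anchor $(X_1,Y_1)$ at the corner $\NE$ of $K$, and correspondingly rotated anchors $(X_2,Y_2)$, $(X_3,Y_3)$, $(X_4,Y_4)$ at its corners $\SE$, $\SW$, $\NW$, such that
\[
X_4\le X_1,\qquad Y_2\le Y_1,\qquad X_3\le X_2,\qquad Y_3\le Y_4 .
\]
\end{enumerate}
Thus $t(X_1)$, $r(Y_2)$, $b(X_3)$ and $l(Y_4)$ vanish on the tracks along the top, right, bottom and left side of $K$, respectively. The four rotations of Lemma~\ref{lem:base} give a pinwheel with $X_1=u_T$, $Y_2=u_R$, $X_3=u_B$ and $Y_4=u_L$. Among all pinwheels, take one that minimizes the perimeter of $K$.

Call the first anchor \emph{tight} if $Y_1=y_T$ and $e(X_1,Y_1)=0$, and similarly for the others. We claim that $K$ is degenerate or some anchor is tight. Suppose not. If $Y_1=y_T$, then $e(X_1,Y_1)>0$, so $(X_1,Y_1-1)$ is reachable. It can replace the first anchor, because $Y_2\le y_B<y_T$. We may thus assume that $Y_1<y_T$, and likewise for the other anchors.

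Now remove the top row of $K$. The value $t(X_1)$ on the new top side is $0$, unless this row has a site between $x_R$ and $X_1$, in which case it is $-1$. By minimality such a site exists. The same holds on the other three sides. The sites found for the top and bottom row lie on different sides of $K$, so $K$ has at least two rows, and similarly at least two columns. We can therefore move all four sides inward at once. On the new sides we have
\[
t(X_1)=l(Y_4)=-1\qquad\text{and}\qquad r(Y_2)=b(X_3)=1 .
\]
In every state, add one to $t$ and $l$, and subtract one from $r$ and $b$. This preserves~\eqref{eq:state} and restores the four zeros. We obtain a smaller pinwheel, a contradiction that proves the claim.

We use the track along the bottom side $y=y_B$ of $K$. The third and fourth anchors form a left cap on it with ends $(X_4,X_3)$. The second anchor is a base at $z=(x_R,y_B)$, with $X_2\ge X_3$. It remains to find $\xi$ and to complete the right cap.

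If $K$ is degenerate, then after a rotation $y_B=y_T$. The first anchor gives Type~1, and we put $\xi=X_1$.

Otherwise, after a rotation, the fourth anchor is tight. That is, $X_4=x_L$ and $e_\NW(X_4,Y_4)=0$. Since $l(Y_4)=0$, the top flow on the left side of $K$ is zero by~\eqref{eq:state}. We put $\xi=x_L$. Relative to the state at $z$, we have $t(\xi)=t(\xi,y_T)=0$, and $(X_1,Y_1)$ is a turn of the vertical track with wall $y_T$. If $t<0$, then this is Type~4 with $\alpha=\xi$. If $t\ge0$ and $Y_1\ge y$, then we use ($*$). Finally, let $t\ge0$ and $Y_1<y$. As $t(X_1)\le t(X_1,y_T)=0$, some $\alpha\in[x_R,X_1]$ has $t(\alpha)=0$. The slab $[\alpha,X_1]\times[y,H]$ has nonnegative excess, so $e(\alpha,Y_1)\ge e(X_1,Y_1)$. Hence $(\alpha,Y_1)$ is reachable, and we have Type~1.
\end{proof}

\section{Computing 1-Bend 4-Sided Boundary Labelings}
\label{sec:four}
Condition (A) can be checked by trying all $O(n^2)$ pairs of closures. Condition (B) involves $O(n^3)$ states, which are too many to inspect. We replace it by three tests on $O(n^2)$ objects. Each test yields a solution when it succeeds, and one of them succeeds if (B) holds. We describe the objects on the right for unmirrored caps; their mirrored counterparts are computed as well.

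\subsection{Sealed Plans and Probes}
For each grid point $(\alpha,y)$, take the horizontal track with $t(\alpha)=0$. Find the highest reachable point $(\alpha,Y)$ with $Y\le y$. Then find an $\SE$-turn $(\beta,y')$ with wall $\alpha$, with $y'\le Y$, and with $\beta$ maximal. If both exist, then Lemma~\ref{lem:turn} gives a plan of $Q_\SE(\beta,y)$ that contains a right slab $[w',W]\times[y',y]$, where $w'\le\alpha$. We cut this slab off at $Y$, and add the quadrant $Q(\alpha,Y)$ and the chute $[w',\alpha]\times[Y,y]$, which send all their rays down into it.

The result is a plan of $Q(\alpha,y)\cup Q_\SE(\beta,y)$ that receives no rays and sends $b(\beta)\ge0$ rays to the left. We call it a \emph{right sealed plan} with ends $(\alpha,\beta)$. A base is an $\SE$-turn, so for every cap of Type~1 there is a sealed plan on its track whose ends are at least as large. Rotating the construction by $180^\circ$ gives the \emph{left sealed plans}. Their ends satisfy $\beta'\le\alpha'$.

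For each grid point $(\xi,y)$, take again the horizontal track with $t(\xi)=0$. Among the left sealed plans on this track with $\alpha'\le\xi$, choose one with minimal $\beta'$, and add the top slab $[\alpha',\xi]\times[y,H]$. This gives a plan of
\[
Q_\NW(\xi,y)\cup Q_\SW(\beta',y)
\]
that neither sends nor receives rays. We call $(\xi,y,\beta')$ a \emph{probe}. If (B) holds, then some probe has a right cap on its track with ends $\alpha\ge\xi$ and $\beta\ge\beta'$.

\subsection{The Three Tests}
\subparagraph{Test 1 (caps of Type 1):} We look for a probe and a right sealed plan on the same track with $\alpha\ge\xi$ and $\beta\ge\beta'$. The slabs $[\xi,\alpha]\times[y,H]$ and $[\beta',\beta]\times[0,y]$ complete them to a plan of $R$. This test succeeds if (B) holds with a cap of Type~1.

\subparagraph{Test 2 (caps of Type 5):} For each probe whose track has $r<0$, we find an $\NE$-turn $(\alpha,Y)$ with $\alpha\ge\xi$ and minimal wall $w$. We then find the largest $\eta\le y$ with $r(w,\eta)\ge0$. The test succeeds if some line $\beta\ge\beta'$ with $b(\beta)\ge0$ contains an $\SE$-reachable point $(\beta,y')$ with $y'\le\eta$. It suffices to look at the lowest such point of each line.

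\begin{lemma}\label{lem:test2}
Test~2 succeeds if (B) holds with a cap of Type~5. If it succeeds, then it yields a plan of $R$.
\end{lemma}
\begin{proof}
For $\eta\le y$, the value $r(w,\eta)$ does not decrease when $w$ decreases. So the line $\eta$ found by the test is at least as high as that of the cap, and the base of the cap serves as $(\beta,y')$.

Assume now that the test succeeds. As $r(W,y')\le r<0$, the point $(\beta,y')$ is an $\SE$-turn with wall $W$. Lemma~\ref{lem:turn} gives plans of $Q(\alpha,y)$ and $Q_\SE(\beta,y)$. The first contains a right slab $[w_1,W]\times[y,Y]$, where $w_1\le w$, that must receive $-r$ rays from below. The second contains a right slab $[w_2,W]\times[y',y]$ that sends $-r$ rays up. If $w_2\ge w_1$, then the two fit together.

Otherwise we prolong the upper slab down to $\eta$, where it sends $r(w_1,\eta)\ge r(w,\eta)\ge0$ rays down. We cut the lower slab off at $\eta$, and add the chute $[w_2,w_1]\times[\eta,y]$, which sends downward. In both cases we complete the plan as in Test~1.
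\end{proof}

\subparagraph{Test 3 (caps of Types 2, 3 and 4):} These caps can slide along their vertical track, which lets us group them. A \emph{record} consists of a vertical track on a line $\hat x$, ends $\alpha,\beta\le\hat x$, and an interval $[y_1,y_2]$ with the following property. For each $\hat y\in[y_1,y_2]$, the region $Q(\alpha,\hat y)\cup Q_\SE(\beta,\hat y)$ has a plan with $O(1)$ tiles. The net numbers of rays sent through its two left sides are the flows $t(\alpha)$ and $b(\beta)$ of the horizontal track through the state at $(\hat x,\hat y)$. Such a side only sends rays, unless it lies on the line $\hat x$ and is contained in a lateral side of a slab.

\begin{lemma}\label{lem:records}
In $\tO(n^2)$ time we can list $O(n^2)$ records with the following property. For every right cap of Type~2, 3 or~4 at a point $(\hat x,y)$, some record on its vertical track has $y\in[y_1,y_2]$ and ends at least as large as those of the cap.
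\end{lemma}
\begin{proof}
For each grid point $(\hat x,y')$, take the vertical track with $r(y')=0$. Let $\beta\le\hat x$ be maximal such that $(\beta,y')$ is $\SE$-reachable. All plans below contain $Q_\SE(\beta,y')$ and the chute $[\beta,\hat x]\times[y',\hat y]$, which send all their rays to the left. We create the following records whenever they are defined.

\textbf{Type 2:} Let $Y$ be either $y'$ or the next higher line with $r(Y)=0$. Let $\alpha\le\hat x$ be maximal such that $(\alpha,Y)$ is reachable. The interval is $[y',Y]$. The other tiles are the right slab $[\hat x,W]\times[y',Y]$, which has excess zero, and the quadrant $Q(\alpha,Y)$ and the chute $[\alpha,\hat x]\times[\hat y,Y]$, which send to the left.

\textbf{Type 3:} If $t\ge0$, let $y_2\ge y'$ be maximal such that $(\hat x,y_2)$ is reachable and $r(\cdot)\ge0$ on $[y',y_2]$. We use this interval and $\alpha=\hat x$. The quadrant $Q(\hat x,\hat y)$ sends $t$ rays to the left, and $r(\hat y)$ rays into the right slab $[\hat x,W]\times[y',\hat y]$.

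\textbf{Type 4:} If $t<0$, find a turn $(X,Y)$ with $Y\ge y'$ and minimal wall $w$. We take the plan of Lemma~\ref{lem:turn}, whose top slab has floor $w$ by minimality, and the right slab $[\hat x,W]\times[y',Y]$. This gives a record with $\alpha=\hat x$ and interval $[w,H]$. A second record has interval $[y',w]$ and the largest $\alpha\le\hat x$ with $t(\alpha,w)\ge0$. For it we prolong the top slab to $\alpha$, and add the chute $[\alpha,\hat x]\times[\hat y,w]$, which sends to the left.

A cap of Type~4 is covered by one of the two records for the height of its base, since lowering the wall does not decrease $t(\alpha,w)$. Now consider a cap of Type~2 or~3. Between any two zeros of $r(\cdot)$, the right slab bounded by $\hat x$ has excess zero, and any wider slab has nonnegative excess. We can therefore move the base up to the last zero at or below $y$, and it remains $\SE$-reachable. For Type~2 we likewise move $(\alpha,Y)$ down to the first zero at or above $y$. The resulting cap is covered by a record.
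\end{proof}

Asking that the tracks of a probe and a record share a state would be an equality, which Lemma~\ref{lem:batch} cannot handle. We relax it to two inequalities. Let $t(\cdot,\cdot)$ refer to the vertical track of the record. Test~3 looks for a probe $(\xi,y,\beta')$ and a record such that
\begin{equation}\label{eq:test}
\xi\le\alpha,\qquad \beta'\le\beta,\qquad y_1\le y\le y_2,\qquad t(\xi,y_1)\ge0\ge t(\xi,y).
\end{equation}

\begin{lemma}\label{lem:test3}
Test~3 succeeds if (B) holds with a cap of Type~2, 3 or~4. If it succeeds, then it yields a solution. It can be carried out in $\tO(n^2)$ time.
\end{lemma}
\begin{proof}
For $\xi\le\hat x$, the function $t(\xi,\cdot)$ is nonincreasing. The record that covers the cap in (B) has $t(\xi,y)=0$, which proves the first claim.

Assume that~\eqref{eq:test} holds, and choose $\hat y\in[y_1,y]$ with $t(\xi,\hat y)=0$. Take the plan of the probe, the plan of the record for $\hat y$, and the top slab $[\xi,\alpha]\times[\hat y,H]$. No ray crosses the left side of this slab. We tile the rest of $R$ as follows. In each case the last tile is balanced, because $R$ has as many sites as ports. Let $S$ be the bottom slab $[\beta',\xi]\times[0,y]$.

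\textbf{Case 1 ($\beta<\xi$):} Then $\beta<\hat x$, so the record only sends rays through the line $\beta$. We add the bottom slab $[\beta',\beta]\times[0,y]$, and the chute $[\beta,\xi]\times[\hat y,y]$, which sends to the left.

\textbf{Case 2 ($\beta\ge\xi$ and $\ex(S)\le0$):} We add $S$, and the bottom slab $[\xi,\beta]\times[0,\hat y]$, which sends $-\ex(S)$ rays to $S$.

\textbf{Case 3 ($\beta\ge\xi$ and $\ex(S)>0$):} We add $S$ and draw the $\ex(S)$ rays that it sends to the right. Let $g(\hat y)$ be the number of these rays above $\hat y$. The function $t(\xi,\cdot)+g(\cdot)$ is nonnegative at $y_1$ and nonpositive at $y$. It changes by at most one per row, as each row contains at most one site. We choose $\hat y$ anew as a zero of this function, and take the plan of the record for this value. The slab $[\xi,\alpha]\times[\hat y,H]$ receives the $g(\hat y)$ upper rays, and the slab $[\xi,\beta]\times[0,\hat y]$ receives the others.

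For the running time, a balanced tree over the horizontal lines splits the pairs with $y_1\le y$ into products of total size $\tO(n^2)$. Each product has a line $m$ such that all its pairs satisfy $y_1\le m\le y$. For fixed $m$, the sign of
\[
t(\xi,m)=\bigl(t-e(\hat x,m)\bigr)+e(\xi,m)
\]
is a comparison between an attribute of the record and an attribute of the probe. If $t(\xi,m)\ge0$, then $t(\xi,y_1)\ge0$ holds automatically, and the other inequality reads $e(\hat x,y)\ge t+e(\xi,y)$. If $t(\xi,m)<0$, then $t(\xi,y)\le0$ holds automatically, and the other inequality reads $e(\xi,y_1)\ge e(\hat x,y_1)-t$. Both have the form required by Lemma~\ref{lem:batch}, and the remaining conditions of~\eqref{eq:test} are comparisons.
\end{proof}

\begin{theorem}\label{thm:four}
Given a 1-bend 4-sided boundary labeling problem with $n$ sites, one can find a solution, or decide that there is none, in $\tO(n^2)$ time.
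\end{theorem}
\begin{proof}
If some side has no port, then we use Theorem~\ref{thm:three}. Otherwise, in each of the eight orientations, we check condition (A) and run Tests 1--3. If the instance is solvable, then one of these checks succeeds by Lemmas~\ref{lem:structure}, \ref{lem:test2} and~\ref{lem:test3} and the discussion of Test~1. Conversely, we have seen that each successful check yields a solution, which Lemma~\ref{lem:plan} draws in $\tO(n)$ time.

There are $O(n^2)$ sealed plans, probes and records. The sealed plans and Test~2 require a constant number of applications of Lemmas~\ref{lem:batch} and~\ref{lem:findturn} with $N=O(n^2)$. For the probes and Test~1, we sort the sealed plans of each track by their top ends, and compute prefix minima or suffix maxima of their bottom ends. The records and Test~3 are handled by Lemmas~\ref{lem:records} and~\ref{lem:test3}. The total time is $\tO(n^2)$.
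\end{proof}

\section{Conclusion}
The complexity of finding a 1-bend labeling is now settled up to polylogarithmic factors when at most three sides carry ports. Several questions remain. Can four sides also be handled in near-linear time, or does the cyclic dependence among the anchors of a pinwheel lead to a conditional lower bound? Do our bounds extend to sliding ports, or to maximizing the number of labeled sites? Finally, Lemma~\ref{lem:part} makes no promise about leader length, so our results do not improve the $O(n^6)$ bound of~\cite{BCKMM} for minimum-length labelings on three and four sides. It would be interesting to find an analogue of Lemma~\ref{lem:structure} for that problem.

\end{document}
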